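\documentclass[aps,prd,onecolumn,showpacs,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A sum rule for the pion transitions of the $h_c$ and the size of the
$S$--$D$ mixing effect in $\psi^\prime\to h_c\pi^0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a sum rule connecting the amplitudes for $V\leftrightarrow h_c\pi^0$
with those for $V\leftrightarrow\chi_{c1}\gamma$, where $V$ runs over the vector
charmonia. It holds through next-to-leading order in $1/m_c$, for any potential
and any $S$--$D$ mixing, and does not use the gluonic multipole expansion.
Saturated by $J/\psi$, $\psi^\prime$ and $\psi(3770)$, it relates three pion
rates with no free parameter. Present data then allow a mixing angle of
$-12^\circ$ to reduce $\Gamma(\psi^\prime\to h_c\pi^0)$ by at most a factor of
about 2, compared with the factor of 3 in the multipole calculation. For a
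positive nondecreasing pion coupling they give
$B(\psi(3770)\to h_c\pi^0)=(2.4\mbox{--}7.4)\times10^{-5}$, about a hundred
times a recent meson-loop estimate. We estimate the saturation error at $30\%$
in the amplitude, and prove separate bounds that need no saturation.
\end{abstract}
\pacs{13.25.Gv, 13.20.Gd, 11.55.Hx}
\maketitle

The isospin-violating transition
\begin{equation}
\psi^\prime\to h_c+\pi^0
\label{proc}
\end{equation}
is the main source of the $^1P_1$ charmonium state $h_c$. It also measures how
the spin of a heavy quark couples to light hadrons. It was discovered by CLEO
\cite{CLEO}, and BESIII has measured its branching ratio to be
$(7.32\pm0.34\pm0.41)\times10^{-4}$ \cite{BES1}. The same interaction drives
$h_c\to J/\psi\,\pi^0$, for which BESIII has set a limit \cite{BES2}. With
$\Gamma_{tot}(\psi^\prime)=293\pm9$ keV \cite{PDG}, the two results are
\begin{equation}
\Gamma(\psi^\prime\to h_c\pi^0)=0.214\pm0.017~{\rm keV},\qquad
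\Gamma(h_c\to J/\psi\,\pi^0)<0.52~{\rm keV}.
\label{data}
\end{equation}
The limit combines the $90\%$ C.L. branching ratio with a conservative $h_c$
width of 1.1 MeV. We know of no measurement of the third such transition,
$\psi^{\prime\prime}\to h_c\pi^0$, where $\psi^{\prime\prime}\equiv\psi(3770)$.

On the theoretical side, the rate of (\ref{proc}) was calculated in the QCD
multipole expansion by Kuang, Tuan and Yan \cite{KTY}. Kuang \cite{Kuang} then
included the mixing
\begin{equation}
\psi^\prime=\psi_{2S}\cos\theta+\psi_{1D}\sin\theta,\qquad
\psi^{\prime\prime}=-\psi_{2S}\sin\theta+\psi_{1D}\cos\theta,
\label{mix}
\end{equation}
with $\theta=-12^\circ$ fitted to the leptonic widths. The rate fell from
$0.17$ to $0.06$ keV, in units of an undetermined ratio of couplings
$\alpha_M/\alpha_E$. His suppression factor
\begin{equation}
F\equiv\frac{\Gamma(\psi_{2S}\to h_c\pi^0)}{\Gamma(\psi^\prime\to h_c\pi^0)}
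\qquad\mbox{(at equal phase space)}
\label{Fdef}
\end{equation}
is thus $2.8$. This number rests on the multipole expansion, a particular
potential, and a string model of the intermediate states.

Later work has treated other aspects of the problem. F.-K.~Guo {\it et al.}
\cite{Guo} showed that charmed-meson loops are small in (\ref{proc}), and used
spin symmetry without mixing to relate it to $\eta_c^\prime\to\chi_{c0}\pi^0$.
Their chiral Lagrangian has a separate constant for each pair of multiplets.
Pineda and Tarr\'us Castell\`a \cite{PT} reformulated the multipole calculation
with hybrid intermediate states. Soto and Tom\`as Valls \cite{ST} stressed that
excited charmonia are too large for the multipole expansion, and replaced it for
dipion transitions by functions of the interquark distance. Most recently,
X.-D.~Guo, Wu and Chen \cite{GWC} obtained
$B(\psi^{\prime\prime}\to h_c\pi^0)=(2.7\mbox{--}4.4)\times10^{-7}$ from meson
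loops.

In this paper we show that the three pion transitions are tied together by a sum
rule whose coefficients are measured radiative amplitudes. This lets us bound $F$
from data, with no model of the intermediate states and no value of
$\alpha_M/\alpha_E$. The method of inserting states in a commutator comes from
current algebra \cite{FFR}. It has been applied to heavy-light mesons \cite{CP}
and to charmonium $E1$ rates \cite{Jackson}. To our knowledge the sum rule
derived here is new.

Consider the electric dipole operator and the flavor-singlet pseudoscalar
operator of the light quarks,
\begin{equation}
{\cal D}_j=\int d^3x\,x_j\,j^0_{em}({\bf x}),\qquad
\Pi=\int d^3x\sum_{q=u,d,s}\bar q\,i\gamma_5\,q .
\end{equation}
Their quantum numbers are $J^{PC}=1^{--}$ and $0^{-+}$, and both take neutral
states at rest into states at rest. For a $1^{--}$ state $V$, with Cartesian
polarization indices and nonrelativistic normalization, define
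\begin{equation}
\langle V,l|\Pi|h_c,k\rangle=\delta_{lk}\,a_V,\qquad
\langle\chi_{c1},i|{\cal D}_j|V,l\rangle=\epsilon_{ijl}\,d_V,\qquad
\langle V,l|{\cal D}_k|\chi_{c0}\rangle=\delta_{lk}\,b_V .
\label{amps}
\end{equation}
We treat the charmonia as narrow, so these amplitudes can be chosen real.

All three amplitudes are observable. At leading order in the chiral expansion,
$V$ and $h_c$ couple to the Goldstone field $\Phi$ through
${\rm tr}\,\chi_-$ \cite{Cas,Guo}. If $p$ is an external source for $\Pi$ and
${\cal M}$ is the light-quark mass matrix, then to linear order
\begin{equation}
{\rm tr}\,\chi_-\propto p-\frac{{\rm tr}({\cal M}\Phi)}{3f_\pi}
=p+\frac{m_d-m_u}{2f_\pi}\,\pi^0+\cdots ,
\end{equation}
where $f_\pi=92$ MeV and $\pi^0$--$\eta$ mixing is included. The pion amplitude
is therefore $a_V$ times a factor independent of $V$. Whichever of $V$ and $h_c$
is heavier,
\begin{equation}
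\Gamma(i\to f\pi^0)=\frac{1}{2\pi}\left(\frac{m_d-m_u}{2f_\pi}\right)^2
a_V^2\,|{\bf p}_\pi|\,\frac{E_f}{M_i}.
\label{Gpi}
\end{equation}
In the dipole approximation, with photon energy $k$,
\begin{equation}
\Gamma(i\to f\gamma)=\frac{4\alpha}{3}\,k^3\,\frac{E_f}{M_i}\times
\begin{cases}
2d_V^2, & V\to\chi_{c1}\gamma\ \mbox{or}\ \chi_{c1}\to V\gamma,\\
b_V^2, & V\to\chi_{c0}\gamma,\\
3b_V^2, & \chi_{c0}\to V\gamma .
\end{cases}
\label{Ggam}
\end{equation}

Now ${\cal D}_j$ generates a phase rotation of the quark fields with a phase
linear in $x_j$. A neutral bilinear without derivatives is invariant under this
rotation, so
\begin{equation}
[{\cal D}_j,\Pi]=0 .
\label{comm}
\end{equation}
Take the matrix element between $\langle\chi_{c1},i|$ and $|h_c,k\rangle$ and
insert complete sets of states. The state $\Pi|h_c\rangle$ has $J^{PC}=1^{--}$,
while $\Pi|\chi_{c1}\rangle$ has $J^{PC}=1^{-+}$. Hence
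\begin{equation}
\epsilon_{ijk}\sum_{V(1^{--})}d_V\,a_V=
\sum_{Z(1^{-+})}\langle\chi_{c1},i|\Pi|Z\rangle\langle Z|{\cal D}_j|h_c,k\rangle ,
\label{exact}
\end{equation}
where the sums include continuum states. This identity holds in full QCD. We
chose $\chi_{c1}$ because $1^{-+}$ is exotic: no ordinary $c\bar c$ level
appears on the right-hand side.

We next show that the ordinary $c\bar c$ levels on the left-hand side cancel
among themselves. We work in the Born-Oppenheimer framework of strongly coupled
potential NRQCD \cite{pNRQCD}. It assumes that, for static quarks at separation
${\bf r}=r{\bf n}$, the ground state of the light fields is separated by a gap
from their excitations. Open-charm threshold effects are thus neglected, except
as they can be represented by terms in the $c\bar c$ Hamiltonian, such as
$S$--$D$ mixing. The ground state is decoupled by a unitary transformation, built
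order by order in $1/m_c$, which commutes with rotations, $P$, $C$ and $T$. On
the decoupled space, $\Pi$ and ${\cal D}_j$ are Hermitian operators made of
${\bf r}$, the relative momentum ${\bf p}$ and the spins ${\bf s}_1,{\bf s}_2$.
We write them in symmetric ordering, with real coefficient functions.

A term of order $1/m_c^n$ in these operators has at most $n$ factors of spin or
momentum. Indeed, through order $1/m_c^2$ every term of the NRQCD Hamiltonian
obeys this rule except ${\bf p}^2/m_c$. That term enters the transformation only
through commutators, which remove one power of ${\bf p}$.

Each factor of spin or momentum is odd under $T$. Since $\Pi$ is $T$-odd, its
terms through order $1/m_c^2$ have exactly one such factor. The only
pseudoscalars of this kind are ${\bf s}_1\cdot{\bf n}$ and
${\bf s}_2\cdot{\bf n}$. Charge conjugation exchanges the spins and reverses
${\bf n}$, so it selects their difference. Since ${\cal D}_j$ is $T$-even, its
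terms through order $1/m_c$ have no such factor. Therefore
\begin{equation}
\Pi=g(r)\,({\bf s}_1-{\bf s}_2)\cdot{\bf n}+O(1/m_c^3),\qquad
{\cal D}_j=t(r)\,n_j+O(1/m_c^2).
\label{local}
\end{equation}
Here $g$ starts at order $1/m_c$, and $t(r)=2r/3$ if the charge of the sea is
neglected. No expansion in $r\Lambda_{QCD}$ has been made. The multipole
amplitude of Ref.~\cite{Kuang} takes this form, with $g\propto r/\Delta(r)$, when
its energy denominator is replaced by the static gap $\Delta(r)$.

Represent a spin-singlet wave function by a scalar $\phi$ and a spin-triplet one
by a vector ${\bf v}$. The operator $({\bf s}_1-{\bf s}_2)\cdot{\bf n}$ maps
$\phi\to{\bf n}\phi$ and ${\bf v}\to{\bf n}\cdot{\bf v}$. Apart from a radial
factor $u(r)/(\sqrt{4\pi}\,r)$, the normalized states with polarization
${\bf e}$ are
\begin{equation}
h_c:\ \sqrt3\,{\bf e}\cdot{\bf n},\qquad
\chi_{c0}:\ {\bf n},\qquad
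\chi_{c1}:\ \sqrt{\tfrac32}\,{\bf e}\times{\bf n},\qquad
{}^3S_1:\ {\bf e},\qquad
{}^3D_1:\ \frac{{\bf e}-3{\bf n}({\bf n}\cdot{\bf e})}{\sqrt2}.
\end{equation}
Let the level $V$ have $S$- and $D$-wave components $u^V_S$ and $u^V_D$.
Averaging over ${\bf n}$ gives
\begin{equation}
a_V=\frac{1}{\sqrt3}\int dr\,g\,u_{h_c}\Big(u^V_S-\sqrt2\,u^V_D\Big),\qquad
d_V=\frac{1}{\sqrt6}\int dr\,t\,u_{\chi_{c1}}\Big(u^V_S+\frac{u^V_D}{\sqrt2}\Big).
\label{overlap}
\end{equation}
The amplitude $b_V$ is $a_V$ with $g\,u_{h_c}$ replaced by $t\,u_{\chi_{c0}}$.
These angular factors are the known ones \cite{Kuang,Rosner}. Completeness reads
$\sum_Vu^V_L(r)u^V_{L'}(r')=\delta_{LL'}\delta(r-r')$. The $S$ and $D$ waves
therefore contribute the same integral to $\sum_Vd_Va_V$, with weights $1$ and
$-\sqrt2/\sqrt2=-1$. We obtain our main result,
\begin{equation}
\sum_{V=J/\psi,\,\psi^\prime,\,\psi^{\prime\prime},\ldots}d_V\,a_V=0 .
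\label{SR}
\end{equation}
By Eq.~(\ref{local}), its corrections are of relative order $1/m_c^2$. The
derivation used no property of $g$ or $t$. It also allows any $c\bar c$
Hamiltonian, including one that mixes all the $S$ and $D$ levels and gives
$h_c$ and $\chi_{c1}$ different wave functions.

To apply Eq.~(\ref{SR}) it is useful to know the signs of its terms. For a
confining central potential, with radial functions positive near the origin,
write
\begin{equation}
I_{nL}=\int dr\,u_{1P}\,g\,u_{nL},\qquad \omega_{nL}=E_{nL}-E_{1P}.
\end{equation}
If $g$ is positive and nondecreasing, then
\begin{equation}
I_{1S}>0,\qquad I_{1D}>0,\qquad I_{2S}<0 .
\label{signs}
\end{equation}
The first two hold because the functions have no nodes. For the third, the
Wronskian $W=u_{1P}'u_{1S}-u_{1P}u_{1S}'$ vanishes at $0$ and $\infty$, and
$W'=(2/r^2+m_c\omega_{1S})u_{1P}u_{1S}$ changes sign once, from positive to
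negative. So $W>0$, and $w=g\,u_{1P}/u_{1S}$ increases. If $r_0$ is the node of
$u_{2S}$, orthogonality gives
$I_{2S}=\int dr\,[w(r)-w(r_0)]\,u_{1S}u_{2S}<0$. Applying (\ref{signs}) with
$g\propto r$ shows that $d_{J/\psi}>0$, $d_{\psi^\prime}<0$ and
$d_{\psi^{\prime\prime}}>0$ for a small negative mixing angle.

Define the amplitude ratios
\begin{equation}
x=-\frac{a_{J/\psi}}{a_{\psi^\prime}},\qquad
y=\frac{a_{\psi^{\prime\prime}}}{a_{\psi^\prime}} .
\end{equation}
Let $\delta$ be the ratio of all terms above $\psi^{\prime\prime}$ in
Eq.~(\ref{SR}), together with the corrections to that equation, to the sum of
the first two terms. The radiative widths in Table~\ref{tab1} give
$|d_{\psi^\prime}/d_{\psi^{\prime\prime}}|=1.16\pm0.06$ and
$|d_{J/\psi}/d_{\psi^{\prime\prime}}|=1.11\pm0.07$. The sum rule becomes
\begin{equation}
y=(1+\delta)\,(1.16+1.11\,x).
\label{yx}
\end{equation}
The factor $|{\bf p}_\pi|E_f/M_i$ in Eq.~(\ref{Gpi}) is $338$, $81.6$ and
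$188.6$ MeV for $V=J/\psi$, $\psi^\prime$ and $\psi^{\prime\prime}$. For
$\delta=0$ we thus have a relation among widths with no free parameter and no
mixing angle,
\begin{equation}
\Gamma(\psi^{\prime\prime}\to h_c\pi^0)^{1/2}
=1.76\,\Gamma(\psi^\prime\to h_c\pi^0)^{1/2}
\pm0.83\,\Gamma(h_c\to J/\psi\,\pi^0)^{1/2},
\label{widths}
\end{equation}
where the sign is that of $x$. From Eq.~(\ref{data}) and
$\Gamma_{tot}(\psi^{\prime\prime})=27.2$ MeV \cite{PDG},
\begin{equation}
x^2<0.59,\qquad
B(\psi^{\prime\prime}\to h_c\pi^0)=1.82\times10^{-5}\,y^2 .
\label{xlim}
\end{equation}
Inverting Eq.~(\ref{mix}) expresses the suppression factor through the same
ratio,
\begin{equation}
F=(\cos\theta-y\sin\theta)^2 .
\label{Fy}
\end{equation}

For $\delta=0$, Eqs.~(\ref{yx}) and (\ref{xlim}) give $0.30<y<2.02$, whatever
the function $g$. If $g$ is positive and nondecreasing, Eq.~(\ref{signs}) gives
$a_{J/\psi}>0$ and $a_{\psi^{\prime\prime}}<0$. Since $y>0$, it follows that
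$a_{\psi^\prime}<0$ and $x>0$. With $\theta=-12^\circ$ in Eq.~(\ref{Fy}), the
results are
\begin{align}
\mbox{either sign of }x:&\qquad F=1.1\mbox{--}2.0,\qquad
B(\psi^{\prime\prime}\to h_c\pi^0)=(0.17\mbox{--}7.4)\times10^{-5},
\label{res1}\\
x>0:&\qquad F=1.5\mbox{--}2.0,\qquad
B(\psi^{\prime\prime}\to h_c\pi^0)=(2.4\mbox{--}7.4)\times10^{-5}.
\label{res2}
\end{align}
The upper limits follow from the triangle inequality and need no information on
signs. The value $F=2.8$ would require $y=3.3$. That needs either $\delta>0.65$
or, at $\delta=0$, a width $\Gamma(h_c\to J/\psi\,\pi^0)\approx3.4$ keV, more than
six times the BESIII limit.

We now examine $\delta$ in two ways. The first is a solvable example. For an
oscillator potential, the dipole operator connects $1P$ only to $1S$, $2S$ and
$1D$, so the higher terms vanish for every $g$. A potential closer to charmonium
is $m_cV(r)=\mu^4r^2-1/(4r^2)$. With $\nu=\sqrt{L(L+1)}$, its solutions are
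\begin{equation}
u_{nL}\propto r^{\nu+1/2}e^{-\mu^2r^2/2}L^\nu_{n-1}(\mu^2r^2),\qquad
E_{nL}=\frac{2\mu^2}{m_c}(2n-1+\nu).
\end{equation}
Fitting the $2S$--$1S$ spacing gives
$(\omega_{1S},\omega_{2S},\omega_{1D})=(-0.43,0.18,0.31)$ GeV, close to the
spin-averaged experimental values
\begin{equation}
(\omega_{1S},\omega_{2S},\omega_{1D})=(-0.457,\ 0.149,\ 0.297)~{\rm GeV}.
\label{levels}
\end{equation}
For $g\propto r^\kappa$ and $z=(\sqrt2+\kappa)/2$, the integrals are Euler
Gamma functions,
\begin{equation}
I_{1S}:I_{2S}:I_{1D}=1:(-z):
\frac{\Gamma(z+1+\sqrt6/2)}{\Gamma(z+1)\,\Gamma(1+\sqrt6)^{1/2}} .
\end{equation}
The last entry is $1.165$, $1.573$, $2.001$ and $2.446$ for $\kappa=0,1,2,3$. The
dipole integrals are the case $\kappa=1$. At $\theta=-12^\circ$ we find
$\delta=-0.01$, $0.01$, $0.03$ and $0.06$, respectively. Using this model's $d_V$
in place of the measured ones would change the coefficients in Eq.~(\ref{yx}) to
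$1.69$ and $1.19$, and the limit on $F$ to $2.3$.

The second test uses data. The same steps that led to Eq.~(\ref{exact}), applied
to $\langle\chi_{c1}|[{\cal D}_j,{\cal D}_k]|\chi_{c0}\rangle=0$, give
\begin{equation}
\sum_Vd_V\,b_V=0 .
\label{SR2}
\end{equation}
This is the analogue of Eq.~(\ref{SR}) for $g\propto r$, and its first three
terms are all measured. Table~\ref{tab1} gives
$|b_{J/\psi}/b_{\psi^\prime}|=1.07$ and
$|b_{\psi^{\prime\prime}}/b_{\psi^\prime}|=1.73$. Inserting these for $x$ and $y$
in Eq.~(\ref{yx}) yields\footnote{If $g$ were proportional to $r$, as for a
constant energy denominator, spin symmetry would give $x=1.07$ for any mixing,
above the limit (\ref{xlim}). The data thus call for a steeper $g$ or for
sizable corrections to Eq.~(\ref{Gpi}). In the solvable example the limit
requires $\kappa\gtrsim2.6$ at $\theta=-12^\circ$, or $|\theta|\lesssim8^\circ$ at
$\kappa=2$.}
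\begin{equation}
\delta=-0.26\pm0.06 .
\label{dtest}
\end{equation}
This number includes relativistic and open-charm effects, which the solvable
example lacks. Its size is that of the squared quark velocity,
$v^2\approx0.3$, and its sign would lower $F$ further. We take
$|\delta|\lesssim0.3$ as the uncertainty of Eq.~(\ref{yx}) and show the effect in
Table~\ref{tab2}. Over this range $F$ stays below $2.4$. We stress that this
range is an estimate and not a proved bound. Chiral corrections to
Eq.~(\ref{Gpi}) are a further uncertainty, mainly in $x$, because
$h_c\to J/\psi\,\pi^0$ has the largest pion momentum.

We can also obtain strict bounds that keep all the higher levels, at the price
of restricting the slope of $g$. We use the setting of Ref.~\cite{Kuang}, a
central potential together with the mixing (\ref{mix}), but allow any confining
potential with the levels (\ref{levels}). Let $\langle\cdots\rangle$ denote the
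average in the $1P$ state. Expanding $g\,u_{1P}$ in the radial eigenfunctions of
angular momentum $L$ gives
\begin{equation}
\sum_nI_{nL}^2=\langle g^2\rangle,\qquad
m_c\sum_n\omega_{nL}I_{nL}^2=\langle g'^2\rangle
+[L(L+1)-2]\,\langle g^2/r^2\rangle .
\label{moments}
\end{equation}
The second identity is $m_c\int dr\,gu_{1P}(H_L-E_{1P})gu_{1P}$ after an
integration by parts, where $H_L$ is the radial Hamiltonian.

Suppose first that $|rg'|\le\sqrt2\,|g|$. This includes any positive coupling
that rises linearly and then levels off concavely. The energy-weighted $S$-wave
sum in Eq.~(\ref{moments}) is then not positive, and only its $1S$ term is
negative. So $\omega_{2S}I_{2S}^2\le|\omega_{1S}|I_{1S}^2$. By the definitions of
$x$ and $F$ we have $I_{1S}^2/I_{2S}^2=x^2/F$. Hence, for every mixing angle,
\begin{equation}
F\le\frac{|\omega_{1S}|}{\omega_{2S}}\,x^2<1.82 .
\label{bound1}
\end{equation}

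Suppose next that $g>0$ and $1\le rg'/g\le2$. This is the multipole form
$r/\Delta(r)$ with $\Delta$ nonincreasing and $r\Delta$ nondecreasing. It covers
a constant gap, a Coulombic gap, the string gap
$(\sigma^2r^2+2\pi\sigma)^{1/2}-\sigma r$, and any sum of these. Now
$\langle g'^2\rangle\le4\langle g^2/r^2\rangle$. Since $g^2/r^2$ and $r^2$ are
both nondecreasing, Chebyshev's inequality gives
$\langle g^2/r^2\rangle\langle r^2\rangle\le\langle g^2\rangle$. With
$\beta=1/(m_c\langle r^2\rangle)$, we obtain
\begin{equation}
\sum_n\omega_{nS}I_{nS}^2\le2\beta\langle g^2\rangle,\qquad
\sum_n\omega_{nD}I_{nD}^2\le8\beta\langle g^2\rangle .
\end{equation}
Replace the energies of all levels above $2S$ and $1D$ by lower bounds
$\Omega_S\le\omega_{3S}$ and $\Omega_D\le\omega_{2D}$, and use the first identity
in Eq.~(\ref{moments}). This gives
\begin{align}
(\Omega_S-2\beta)\langle g^2\rangle&\le
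(\Omega_S-\omega_{1S})I_{1S}^2+(\Omega_S-\omega_{2S})I_{2S}^2,\nonumber\\
(\Omega_D-8\beta)\langle g^2\rangle&\le(\Omega_D-\omega_{1D})I_{1D}^2 .
\label{ineq}
\end{align}

We take $\Omega_S=0.50$ GeV and $\Omega_D=0.63$ GeV, just below $\psi(4040)$ and
$\psi(4160)$, and assume $\beta\le0.07$ GeV.\footnote{Putting $g=r$ and $L=2$ in
Eq.~(\ref{moments}) shows that $5\beta$ is the mean of $\omega_{nD}$ weighted by
dipole strength. If $1D$ carries all of that strength, $\beta=0.059$ GeV. The
solvable example has $\beta=0.063$ GeV.} Let $\rho=-I_{1D}/I_{2S}$, which is
positive by Eq.~(\ref{signs}). Using $\langle g^2\rangle\ge I_{1D}^2$ in the
first line of Eq.~(\ref{ineq}) and $\langle g^2\rangle\ge I_{2S}^2$ in the
second, we get
\begin{equation}
0.21\le\rho^2\le0.975+2.66\,x^2/F .
\label{rho}
\end{equation}
On the other hand, Eqs.~(\ref{mix}) and (\ref{overlap}) give
\begin{equation}
F^{-1}=(\cos\theta+\sqrt2\,\rho\sin\theta)^2,\qquad
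y=\tan\big[\arctan(\sqrt2\,\rho)-\theta\big].
\label{Frho}
\end{equation}
Let $-12^\circ\le\theta\le0$. If $F\ge2.7$, Eqs.~(\ref{xlim}) and (\ref{rho})
give $\rho<1.25$. Then Eq.~(\ref{Frho}) gives $F<2.69$, a contradiction. The
lower bound on $\rho$ gives $|y|>0.64$. Thus
\begin{equation}
F<2.7,\qquad B(\psi^{\prime\prime}\to h_c\pi^0)>0.7\times10^{-5}.
\label{bound2}
\end{equation}
At $\theta=-12^\circ$, the lower bound on $\rho$ gives $F>1.4$ and
$B(\psi^{\prime\prime}\to h_c\pi^0)>1.8\times10^{-5}$. The limit on $F$ in
Eq.~(\ref{bound2}) is only just below $2.8$. The limit on the branching ratio is
more than 15 times the result of Ref.~\cite{GWC}, and it does not use the data on
$h_c\to J/\psi\,\pi^0$. It implies that the direct coupling (\ref{local})
dominates the loops calculated there.

The prediction (\ref{res2}) can be tested with existing data. BESIII has
collected $20.3~{\rm fb}^{-1}$ at $3.773$ GeV \cite{BES3}, or about
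$1.3\times10^8$ $\psi^{\prime\prime}$ events for a cross section of $6.5$ nb.
This sample should contain roughly $3000$ to $10000$ decays to $h_c\pi^0$. For
the chain
\begin{equation}
\psi^{\prime\prime}\to h_c\pi^0,\qquad h_c\to\eta_c\gamma,\qquad
\eta_c\to K\bar K\pi ,
\end{equation}
branching ratios of about $60\%$ and $7\%$ \cite{PDG} and an assumed efficiency
of $10\%$ leave 13 to 40 events. Other $\eta_c$ modes would add to this. The pion
has a fixed energy of $243$ MeV, compared with about $160$ MeV for the pion from
radiative return to $\psi^\prime$. The off-shell tail of $\psi^\prime$ feeds the
signal channel itself and should be included in the fit.

In conclusion, the pion and photon transitions between the vector and $P$-wave
charmonia obey the sum rule (\ref{SR}), for any potential, state mixing and pion
coupling $g(r)$. With three levels it becomes the relation (\ref{widths}) among
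widths. The data then limit the $S$--$D$ suppression of
$\psi^\prime\to h_c\pi^0$ to about a factor of 2, and for a positive
nondecreasing coupling they place $B(\psi^{\prime\prime}\to h_c\pi^0)$ at a few
times $10^{-5}$. These numbers rely on a truncation whose error we have
estimated. The bounds (\ref{bound1}) and (\ref{bound2}) hold without truncation
under their stated hypotheses. We have not calculated the overall size of $g$,
which is taken from the measured rate (\ref{data}).

Finally, we note that $F$ can be measured directly. The state $\eta_c^\prime$
cannot mix with a $D$ wave, and Eq.~(\ref{local}) gives
$\langle\chi_{c0}|\Pi|\eta_c^\prime\rangle=I_{2S}$ in the spin-symmetry limit.
With $|{\bf p}_\pi|E_f/M_i=162$ MeV, we have
\begin{equation}
\Gamma(\eta_c^\prime\to\chi_{c0}\pi^0)=5.9\,F\,\Gamma(\psi^\prime\to h_c\pi^0).
\end{equation}
For $F=1$ this is the relation of Ref.~\cite{Guo}, which gives $1.3$ keV with
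present data. Our result (\ref{res2}) raises it to $1.9$--$2.5$ keV.

\newpage
\begin{center}
{\large\bf Tables}
\end{center}

\begin{table}[h]
\caption{Radiative widths used in Eqs.~(\ref{yx}) and (\ref{dtest}), obtained
from the total widths and branching ratios of Ref.~\cite{PDG}. The last column
is the amplitude extracted with Eq.~(\ref{Ggam}), normalized to
$\psi^{\prime\prime}$ for $d_V$ and to $\psi^\prime$ for $b_V$.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Transition & $\Gamma$ (keV) & $k$ (MeV) & $E_f/M_i$ & Relative amplitude\\
\hline
$\chi_{c1}\to J/\psi\,\gamma$ & $288\pm18$ & 389.4 & 0.889 & 1.11\\
$\psi^\prime\to\chi_{c1}\gamma$ & $28.6\pm1.2$ & 171.2 & 0.954 & 1.16\\
$\psi^{\prime\prime}\to\chi_{c1}\gamma$ & $68\pm7$ & 253.8 & 0.933 & 1\\
\hline
$\chi_{c0}\to J/\psi\,\gamma$ & $151\pm13$ & 303.0 & 0.911 & 1.07\\
$\psi^\prime\to\chi_{c0}\gamma$ & $28.6\pm1.1$ & 261.4 & 0.929 & 1\\
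$\psi^{\prime\prime}\to\chi_{c0}\gamma$ & $188\pm18$ & 341.9 & 0.909 & 1.73\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{The suppression factor $F$ at $\theta=-12^\circ$ and the branching
ratio $B=B(\psi^{\prime\prime}\to h_c\pi^0)$, from Eqs.~(\ref{yx}), (\ref{xlim})
and (\ref{Fy}). The values $x=\pm0.77$ correspond to the BESIII limit on
$h_c\to J/\psi\,\pi^0$. A positive nondecreasing $g$ requires $x>0$.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & \multicolumn{2}{c}{$\delta=-0.3$} & \multicolumn{2}{c}{$\delta=0$}
 & \multicolumn{2}{c}{$\delta=+0.3$}\\
 & $F$ & $10^5B$ & $F$ & $10^5B$ & $F$ & $10^5B$\\
\hline
$x=-0.77$ & 1.0 & 0.08 & 1.1 & 0.17 & 1.1 & 0.29\\
$x=0$ & 1.3 & 1.2 & 1.5 & 2.4 & 1.7 & 4.1\\
$x=+0.77$ & 1.6 & 3.6 & 2.0 & 7.4 & 2.3 & 12.5\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
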